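\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\sosc}{\mathbf{NSOSC}}

\begin{document}

\title{A short proof of the transposition and interpolation theorems
for concave quadratic polynomial inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Gan, Dai, Xia, Zhan, Kapur and
Chen that extends Motzkin's transposition theorem to strict and nonstrict
concave quadratic inequalities. The sum of the squared violations of the
constraints is minimized over a large ball, and the multipliers are a limit
of the normalized violations. No linearization, separation theorem or
closedness of a cone is needed, and the linear theorem of Motzkin is a
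consequence rather than an ingredient. The soundness and completeness of
their interpolation algorithm are then derived by completing squares.
\end{abstract}

\section{Introduction}

Following McMillan \cite{McM05}, Craig interpolants are commonly extracted
from refutations. For linear inequalities, Motzkin's transposition theorem
supplies a refutation in the form of a nonnegative combination of the
constraints, and a partial sum of this combination is an interpolant
\cite{RS10}.

Gan et al.\ \cite{Gan16} carried this method over to systems $f_i\ge0$,
$g_j>0$ of concave quadratic inequalities. Their main theorem
\cite[Theorem~3]{Gan16} says that an unsatisfiable system is refuted by a
nonnegative combination of the constraints plus a sum of squares, provided
that the $f_i$ satisfy a condition called $\sosc$. Their proof lifts the
system to a space of matrices and shows that the lifting is exact. It then
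passes through three lemmas, and uses the separation theorem once and the
linear theorem of Motzkin twice.

We prove the theorem in half a page, in the original variables. The
difficulty is to exclude the useless identity $\sum_i\lambda_if_i\equiv0$,
which $\sosc$ permits and which is present whenever an equation is written
as two inequalities. We choose the multipliers so that all the $f_i$ with
$\lambda_i>0$ are negative at one and the same point. Their combination then
cannot vanish identically. The only tools are compactness, one derivative,
and completing the square. We also derive the interpolation theorems of
\cite[Section~4]{Gan16}, with and without $\sosc$. The combination with
uninterpreted functions, which is built on those theorems, is not revisited.

Other proofs can be assembled from the literature, but each needs a further
argument at the difficult point. The theorem of Fan, Glicksberg and Hoffman
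\cite{FGH57} treats strict convex inequalities and may return the useless
identity. One can instead combine Farkas' lemma with Rockafellar's
refinement \cite[Theorem~21.2]{Roc70}, which admits nonstrict affine
inequalities and rests on a special separation theorem for polyhedra
\cite[Theorem~20.2]{Roc70}. A third route is to separate in the space of
polynomials and apply Lasserre's Jensen inequality \cite{Las09}; see Guo, Guo
and Li \cite{GGL26} for recent results of this kind on strict systems. To
admit nonstrict inequalities on that route, one shows that the cone generated
by the $f_i$ and the squares is closed. This includes the closedness of
finitely generated cones, the delicate step in Farkas' lemma
(cf.\ \cite{Kag22}). Our proof has no polyhedral step. It consists of one
distance minimization, like the one normally used to prove the separation
theorem itself.

The technique is borrowed from optimization. McShane \cite{McS73} obtained
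Lagrange multipliers as limits of normalized residuals of a quadratic
penalty. That the constraints with positive multipliers are then violated
simultaneously goes back to Hestenes \cite{Hes75}. Bertsekas and Ozdaglar
\cite{BO02} based their theory of pseudonormality on this fact, as an
alternative to Farkas' lemma, and with Tseng \cite{BOT06} extended it to
convex programs without an optimal solution. What we add is to apply the
method to an unsatisfiable system, with a vanishing margin on the strict
constraints only, and to observe that simultaneous violation is just what is
needed to invoke $\sosc$. The interpolants and the recursion below are those
of \cite{Gan16}; only their derivation is shortened.

Section~2 fixes notation, and Section~3 records two elementary properties of
quadratic polynomials. Section~4 proves the main theorem and then the
interpolation theorems. Section~5 concludes.

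\section{Preliminaries}

All polynomials have real coefficients. We call a polynomial \emph{affine} if
its degree is at most $1$, \emph{quadratic} if its degree is at most $2$, and
an \emph{SOS} if it is a sum of squares of polynomials. Put $t_+=\max(t,0)$.
The function $t\mapsto(t_+)^2$ is differentiable on $\RR$, with derivative
$2t_+$. Entailment over $\RR$ is written $\models$, and $\bot$ means false.

\begin{definition}
Let $\xx,\yy,\zz$ be disjoint, possibly empty, tuples of variables, and let
$\phi(\xx,\yy)\wedge\psi(\xx,\zz)\models\bot$. An \emph{interpolant} for
$\phi$ and $\psi$ is a quantifier-free formula $J(\xx)$ with $\phi\models J$
and $J\wedge\psi\models\bot$.
\end{definition}

\subsection{Motzkin's transposition theorem}

For polynomials $f_1,\dots,f_r,g_1,\dots,g_s$ in $\ww=(w_1,\dots,w_n)$, let
\begin{equation}\label{eq:K}
K=\{\ww\in\RR^n\mid f_i(\ww)\ge0\ (1\le i\le r),\ \
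g_j(\ww)>0\ (1\le j\le s)\}.
\end{equation}
The classical theorem is stated here for comparison. We do not use it; it is
recovered in Remark~\ref{rem:motzkin}.

\begin{theorem}[Motzkin, see \cite{Sch86}]\label{thm:motzkin}
If all $f_i,g_j$ are affine and $K=\emptyset$, then
$\sum_{i=1}^r\lambda_if_i+\sum_{j=1}^s\eta_jg_j+\eta_0\equiv0$ for some
$\lambda_1,\dots,\lambda_r,\eta_0,\dots,\eta_s\ge0$ with
$\eta_0+\dots+\eta_s>0$.
\end{theorem}

\section{Concave quadratic polynomials and their partial maxima}

\begin{definition}
A quadratic polynomial $p$ is \emph{concave quadratic (CQ)} if its
homogeneous part $p_2$ of degree $2$ is nowhere positive.
\end{definition}

Nonnegative combinations and affine substitutions preserve this property.
Since the remainder in the first-order Taylor expansion of $p$ at $\ww'$ is
$p_2(\ww-\ww')$, a CQ polynomial satisfies
\begin{equation}\label{eq:tangent}
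p(\ww)\le p(\ww')+\nabla p(\ww')\cdot(\ww-\ww').
\end{equation}
The second property we need is the usual completion of squares.

\begin{lemma}\label{lem:square}
Let $q(\xx,\yy)$ be quadratic, and bounded above in $\yy$ for each $\xx$.
Then $\bar q(\xx)=\max_{\yy}q(\xx,\yy)$ is attained and is a quadratic
polynomial, and $\bar q-q$ is a sum of squares of affine polynomials. In
particular, every nonnegative quadratic polynomial is such a sum.
\end{lemma}

\begin{proof}
Write $q=\alpha y_1^2+\beta y_1+\gamma$, where $\alpha\in\RR$, and $\beta$ is
affine and $\gamma$ quadratic in the other variables. By boundedness, either
$q$ does not depend on $y_1$, or $\alpha<0$ and
\[
q=\Bigl(\gamma-\frac{\beta^2}{4\alpha}\Bigr)
-|\alpha|\Bigl(y_1+\frac{\beta}{2\alpha}\Bigr)^2 .
\]
In both cases $\max_{y_1}q$ is attained, is quadratic, exceeds $q$ by the
square of an affine polynomial, and inherits the hypothesis. Repeat with
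$y_2,y_3,\dots$. For a quadratic $h\ge0$, take $q=-h$ with $\xx$ empty; then
$h=(\bar q-q)+(\sqrt{-\bar q}\,)^2$. \qed
\end{proof}

\section{Certificates and interpolants for concave quadratic polynomial
inequalities}

\begin{problem}\label{prob}
Let $\ww=(\xx,\yy,\zz)$ consist of $n$ variables, and let
\[
\phi(\xx,\yy)=\bigwedge_{i=1}^{r_1}f_i\ge0\wedge\bigwedge_{j=1}^{s_1}g_j>0,
\qquad
\psi(\xx,\zz)=\bigwedge_{i=r_1+1}^{r}f_i\ge0\wedge
\bigwedge_{j=s_1+1}^{s}g_j>0,
\]
where all $f_i,g_j$ are CQ and $\phi\wedge\psi\models\bot$. Find an
interpolant for $\phi$ and $\psi$.
\end{problem}

\begin{definition}[\cite{Gan16}]
The condition $\sosc$ holds if $-\sum_{i=1}^r\delta_if_i$ is not a nonzero
SOS for any $\delta_1,\dots,\delta_r\ge0$.
\end{definition}

The last sentence of the following theorem is \cite[Theorem~3]{Gan16}.

\begin{theorem}\label{thm:main}
Let $f_1,\dots,f_r,g_1,\dots,g_s$ be CQ, and let the set $K$ in
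\eqref{eq:K} be empty. Then there are
$\lambda_1,\dots,\lambda_r,\eta_0,\dots,\eta_s\ge0$ and a quadratic SOS $h$
such that
\begin{equation}\label{eq:cert}
\sum_{i=1}^r\lambda_if_i+\sum_{j=1}^s\eta_jg_j+\eta_0+h\equiv0
\end{equation}
and either
\[
\mathrm{(a)}\ \ \eta_0+\dots+\eta_s=1,\qquad\text{or}\qquad
\mathrm{(b)}\ \ \eta_0=\dots=\eta_s=0\ \text{ and }\ h\not\equiv0 .
\]
If $\sosc$ holds, then \eqref{eq:cert} holds with \textup{(a)}.
\end{theorem}

\begin{proof}
We take $\eta_0=0$. For each integer $k\ge1$, let $\ww_k$ minimize
\[
\Phi_k(\ww)=\sum_{i=1}^r\bigl(-f_i(\ww)\bigr)_+^2
+\sum_{j=1}^s\bigl(\tfrac1k-g_j(\ww)\bigr)_+^2
\]
over the ball $\|\ww\|\le k$. Put
\[
\lambda_{i,k}=\frac{\bigl(-f_i(\ww_k)\bigr)_+}{N_k},\qquad
\eta_{j,k}=\frac{\bigl(\frac1k-g_j(\ww_k)\bigr)_+}{N_k},\qquad
L_k=\sum_{i=1}^r\lambda_{i,k}f_i+\sum_{j=1}^s\eta_{j,k}g_j,
\]
where $N_k$ is the sum of the $r+s$ numerators, which is positive because
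$\ww_k\notin K$. These weights are nonnegative, have sum $1$, and satisfy
\begin{equation}\label{eq:sign}
\lambda_{i,k}>0\ \Rightarrow\ f_i(\ww_k)<0,\qquad
\eta_{j,k}>0\ \Rightarrow\ g_j(\ww_k)<\tfrac1k .
\end{equation}

Let $\|\ww\|\le k$. The segment from $\ww_k$ to $\ww$ lies in the ball, so
minimality gives $\nabla\Phi_k(\ww_k)\cdot(\ww-\ww_k)\ge0$. By the chain
rule, $\nabla\Phi_k(\ww_k)=-2N_k\nabla L_k(\ww_k)$. Hence, by
\eqref{eq:tangent} and \eqref{eq:sign},
\[
L_k(\ww)\le L_k(\ww_k)+\nabla L_k(\ww_k)\cdot(\ww-\ww_k)
\le L_k(\ww_k)\le\tfrac1k .
\]
Pass to a subsequence along which the weights converge, say to
$\lambda_i,\eta_j\ge0$, again with sum $1$. Each fixed $\ww$ lies in the ball
for all large $k$. Therefore $h:=-\sum_i\lambda_if_i-\sum_j\eta_jg_j$ is
nonnegative on $\RR^n$, and so is an SOS by Lemma~\ref{lem:square}. This
gives \eqref{eq:cert}.

If some $\eta_j$ is positive, divide by $\eta_1+\dots+\eta_s$ to obtain (a).
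Otherwise $\sum_i\lambda_i=1$. Choose $k$ in the subsequence so large that
$\lambda_{i,k}>0$ whenever $\lambda_i>0$. By \eqref{eq:sign},
\[
h(\ww_k)=-\sum_{i=1}^r\lambda_if_i(\ww_k)>0 ,
\]
so (b) holds. Finally, $\sosc$ excludes (b) by definition. \qed
\end{proof}

\begin{remark}\label{rem:motzkin}
If all $f_i,g_j$ are affine, then $h$ is affine and nonnegative, hence a
constant, which is positive in case (b). Absorbing it into $\eta_0$ gives
Theorem~\ref{thm:motzkin}.
\end{remark}

\begin{example}
Let $f_1=w$, $f_2=-w$ and $g_1=w-w^2$. Then $K=\emptyset$ and $\sosc$ holds.
The weights $(\frac12,\frac12,0)$ give a combination that is nowhere positive
but refutes nothing. The proof cannot produce them, since $f_1$ and $f_2$ are
never both negative. It produces $(0,\frac12,\frac12)$, that is,
$f_2+g_1+w^2\equiv0$.
\end{example}

\subsection{Base Case: the interpolant under NSOSC}

In the setting of Problem~\ref{prob}, write an identity \eqref{eq:cert} as
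$a(\xx,\yy)+b(\xx,\zz)+h\equiv0$, where
\[
a=\sum_{i=1}^{r_1}\lambda_if_i+\sum_{j=1}^{s_1}\eta_jg_j+\eta_0,\qquad
b=\sum_{i=r_1+1}^{r}\lambda_if_i+\sum_{j=s_1+1}^{s}\eta_jg_j .
\]
Since $a(\xx,\yy)\le-b(\xx,0)$ and $b(\xx,\zz)\le-a(\xx,0)$,
Lemma~\ref{lem:square} provides quadratic polynomials $\bar a=\max_{\yy}a$
and $\bar b=\max_{\zz}b$, and $\bar a+\bar b\le0$. Define
\begin{equation}\label{eq:split}
h_0=-\tfrac12(\bar a+\bar b),\qquad
h_1=h_0+(\bar a-a),\qquad h_2=h_0+(\bar b-b).
\end{equation}
By the same lemma, $h_0(\xx)$, $h_1(\xx,\yy)$ and $h_2(\xx,\zz)$ are sums of
squares of affine polynomials. Directly from the definitions,
\begin{equation}\label{eq:props}
h_1+h_2=h,\qquad \min_{\yy}h_1=h_0=\min_{\zz}h_2 .
\end{equation}
This yields \cite[Theorem~4]{Gan16}:

\begin{theorem}\label{thm:base}
Let $\phi,\psi$ be as in Problem~\ref{prob} and satisfy $\sosc$. Then
\eqref{eq:cert} holds with \textup{(a)} and with $h=h_1+h_2$, where
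$h_1(\xx,\yy)$ and $h_2(\xx,\zz)$ are quadratic SOS. For any such identity,
$I:=a+h_1$ lies in $\RR[\xx]$. The formula $I>0$ is an interpolant if
$\eta_0+\dots+\eta_{s_1}>0$, and $I\ge0$ is one otherwise.
\end{theorem}

\begin{proof}
The identity exists by Theorem~\ref{thm:main} and \eqref{eq:props}. Since
$I=a+h_1=-b-h_2$, the polynomial $I$ involves neither $\zz$ nor $\yy$, and
$\phi\models I\ge0$ and $\psi\models I\le0$. By (a), some $\eta_j$ is
positive. If $j\le s_1$, the first of these inequalities is strict, and if
$j>s_1$, the second is. \qed
\end{proof}

With the choice \eqref{eq:split}, we simply have
$I=\frac12(\max_{\yy}a-\max_{\zz}b)$.

\subsection{General Case}\label{sec:general}

If $\sosc$ fails, there is an identity \eqref{eq:cert} of type (b). Take any
such identity, form \eqref{eq:split}, and put $I=a+h_1=-b-h_2\in\RR[\xx]$.
Then
\begin{equation}\label{eq:sandwich}
\phi\models I\ge h_1\ge0,\qquad \psi\models -I\ge h_2\ge0 .
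\end{equation}
Let $Z_0,Z_1,Z_2$ be the zero sets of $h_0,h_1,h_2$ in the spaces of $\xx$,
$(\xx,\yy)$ and $(\xx,\zz)$. Each is defined by affine equations, and by
\eqref{eq:props} both $Z_1$ and $Z_2$ project onto $Z_0$.

Suppose that $Z_0\ne\emptyset$. Apply Gaussian elimination to the equations
of $Z_1$, pivoting on $\yy$, and to those of $Z_2$, pivoting on $\zz$. In
each case the remaining equations involve only $\xx$ and define $Z_0$; solve
them in the same way on both sides. Let $\xx',\yy',\zz'$ be the variables
left free. Substituting for the others in $\phi$ and $\psi$ gives formulas
$\phi'(\xx',\yy')$ and $\psi'(\xx',\zz')$, with $\phi\Leftrightarrow\phi'$ on
$Z_1$ and $\psi\Leftrightarrow\psi'$ on $Z_2$.

\begin{theorem}\label{thm:step}
If $Z_0=\emptyset$, then $I>0$ is an interpolant for $\phi$ and $\psi$.
Otherwise $\phi',\psi'$ is an instance of Problem~\ref{prob} with fewer
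variables, and each interpolant $J$ for it gives the interpolant
$(I>0)\vee(I\ge0\wedge J)$ for $\phi$ and $\psi$.
\end{theorem}

\begin{proof}
If $Z_0=\emptyset$, then $h_1>0$ everywhere and \eqref{eq:sandwich} proves
the claim. Let $Z_0\ne\emptyset$. Some variable is eliminated, because
$h_1+h_2\not\equiv0$. The new polynomials are CQ. A solution of
$\phi'\wedge\psi'$ would extend, through the substitution, to a solution of
$\phi\wedge\psi$, so there is none.

By \eqref{eq:sandwich}, a solution of $\phi$ either has $I>0$, or has $I=0$
and lies in $Z_1$; in the latter case it satisfies $\phi'$, hence $J$.
Likewise, a solution of $\psi$ either has $I<0$, or has $I=0$ and lies in
$Z_2$; in the latter case it satisfies $\psi'$, hence $\neg J$. \qed
\end{proof}

\subsection{Algorithm}

The quadratic SOS are the polynomials $(1,\ww)M(1,\ww)^T$ with $M$ symmetric
and positive semi-definite. Thus finding an identity \eqref{eq:cert} of
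either type is a semi-definite feasibility problem, where for type (b) the
requirement $h\not\equiv0$ is scaled to $\operatorname{tr}M=1$. As in the
completeness theorem of \cite{Gan16}, these problems are taken to be solved
exactly.

\begin{enumerate}
\item Search for an identity of type (b).
\item If there is none, find one of type (a), split $h$ by \eqref{eq:split},
and return the interpolant of Theorem~\ref{thm:base}.
\item Otherwise form $I$ and $Z_0$ as in Section~\ref{sec:general}. If
$Z_0=\emptyset$, return $I>0$. If not, compute $J$ for $\phi',\psi'$
recursively and return $(I>0)\vee(I\ge0\wedge J)$.
\end{enumerate}

The polynomials $h_1,h_2$ in \eqref{eq:split} are closed forms of those
called (H1) and (H2) in \cite{Gan16}. So this is the algorithm
$\mathbf{IGFQC}$ of that paper, up to two details. There, $\phi$ itself is
returned if it has no local variables, which is plainly correct. Also,
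$h_1,h_2$ in step~2 are found by the solver, a choice that
Theorem~\ref{thm:base} covers. The next statement therefore gives
\cite[Theorems~8 and~9]{Gan16}.

\begin{theorem}[Soundness and Completeness]
On every instance of Problem~\ref{prob}, the algorithm returns an interpolant
after solving at most $n+2$ semi-definite feasibility problems.
\end{theorem}

\begin{proof}
Step~1 finds nothing exactly when $\sosc$ holds, and step~2 then succeeds by
Theorems~\ref{thm:main} and~\ref{thm:base}. Step~3 is correct by
Theorem~\ref{thm:step} and induction on $n$. There are at most $n$ recursive
calls, so step~1 runs at most $n+1$ times, and the problem in step~2 is
solved at most once. \qed
\end{proof}

\section{Conclusion}

The transposition theorem for concave quadratic inequalities follows from
minimizing the squared violations of the constraints. The first-order
condition shows that the limiting combination is nowhere positive. The signs
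of the violations show that it is nonzero whenever it avoids the strict
constraints. The two outcomes (a) and (b) correspond to the base case and the
recursive step of the interpolation algorithm.

In Theorem~\ref{thm:main}, the bound on the degree serves only to write $h$
as an SOS. The same proof applies to arbitrary differentiable concave
functions on $\RR^n$, with ``nonnegative function'' in place of ``SOS'' both
in the statement and in $\sosc$.

\end{document}
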